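\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Beta}{\mathsf{B}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\iid}{\stackrel{\rm iid}{\sim}}

\begin{document}

\title{Detection of Sparse Mixtures:\\ A Short Analysis of Scan and Threshold Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit sparse mixture detection in the setting of Arias-Castro and Ying (2019).
They showed that two scan tests match an oracle scan test in many models, and improve on threshold tests when the tails are polynomial.
We give a shorter proof.
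The main step is the inequality $T_n \le e^{2-S_n}$ between the two scan statistics, valid for every sample.
It reduces the null bound on $S_n$ to Bonferroni's inequality, and the power of $T_n$ to Chebyshev's.
The lower bound for threshold tests follows from stochastic domination and covers all monotone tests, the higher criticism included.
\end{abstract}

\section{Introduction}

A sample is drawn from a known continuous distribution $F$ on the real line, except that a small fraction of it may have been shifted to the right.
With $\eps=\eps_n\in(0,1/2]$ and $\mu=\mu_n>0$, we must decide between
\begin{equation}
H_0:\ X_1,\dots,X_n \iid F
\qquad\text{and}\qquad
H_1:\ X_1,\dots,X_n \iid (1-\eps)F+\eps F(\cdot-\mu).
\end{equation}
All tests are set at a fixed level $\alpha\in(0,1)$.
A test is \emph{powerful} if its power tends to 1 as $n\to\infty$, and \emph{powerless} if its power is at most $\alpha+o(1)$.
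We work in the sparse regime $n\eps^2\to0$.

For normal $F$, \citet{ingster} took $\eps=n^{-\beta}$ and $\mu=\sqrt{2r\log n}$, and found a curve $r=\rho(\beta)$ above which the likelihood ratio test is powerful and below which it is powerless.
\citet{DJ} reached this detection boundary with tests that do not use $(\eps,\mu)$.
\citet{AY} then showed that for heavy-tailed $F$ it pays to count observations in intervals, and not only above thresholds.
Their result is the subject of this note.

\subsection{Threshold tests}

By an interval we mean a set $[s,t]$ or a half-line $[t,\infty)$.
Let $N(I)$ be the number of observations in the interval $I$, let $F(I)$ be its null probability, and let $\bar F=1-F$.
Define the standardized count
\begin{equation}
R(I):=\frac{N(I)-nF(I)}{\sqrt{nF(I)(1-F(I))+1}}.
\end{equation}
The \emph{count test} on $I$ rejects when $N(I)\ge c$, where $c$ is the least integer such that $\P_0(N(I)\ge c)\le\alpha$.

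A \emph{threshold test} has a rejection region of the form $\bigcup_t\{N([t,\infty))\ge c_t\}$.
One example is the higher criticism (HC) \citep{DJ}, which rejects for large values of the supremum of $R(I)$ over half-lines with $F(I)\le1/2$.
Another is the Berk--Jones test \citep{BJ,MNS}.
The \emph{oracle threshold test} knows $(\eps,\mu)$ and uses the best count test on a half-line; if there is no best one, its power is read as a supremum.
All these tests are \emph{monotone} in the sense of \citet{birnbaum}: increasing an observation never turns a rejection into an acceptance.

\subsection{Scan tests}

Scanning over intervals is a classical way to find a cluster of points \citep{naus}.
The \emph{oracle scan test} uses the best count test on any interval.
Two tests that need no oracle are studied in \citep{AY}.
The \emph{Stouffer scan test} rejects for large values of
\begin{equation}
S_n:=\sup_{I:\,F(I)\le1/2}R(I).
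\end{equation}
(Half-lines are limits of bounded intervals, so including them does not change $S_n$.)
Let $U_{(1)}\le\dots\le U_{(n)}$ be the ordered p-values $\bar F(X_i)$, and let $\Beta(\cdot\,;a,b)$ be the beta distribution function.
The \emph{Tippett scan test} rejects for small values of
\begin{equation}
T_n:=\min_{1\le i<j\le n}P_{i,j},
\qquad
P_{i,j}:=\Beta\big(U_{(j)}-U_{(i)};\,j-i,\,n-j+i+1\big).
\end{equation}
We use two textbook facts about uniform order statistics \citep[Ch.~2]{DN}.
Under the null, $U_{(j)}-U_{(i)}$ is beta with parameters $(j-i,n-j+i+1)$, so each $P_{i,j}$ is uniform on $[0,1]$.
Also,
\begin{equation}\label{betabin}
\Beta(p;\,k,\,n-k+1)=\P(\Bin(n,p)\ge k),\qquad 1\le k\le n.
\end{equation}
Union bounds are a standard way to calibrate scans; see \citet{RW} and \citet{WP}.
Limit laws for statistics related to $S_n$ are derived, with much more work, by \citet{YZ}.

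\subsection{Content}

We reprove the following results of \citep{AY}, numbered as in its arXiv version.
\begin{itemize}
\item The null bound $\P_0(S_n\ge3\log n)\to0$ (its Theorem 1). This is Theorem~\ref{thm:null} below.
\item Both scan tests reach the oracle scan boundary in all its models, while under a power law the oracle threshold test falls short (its Corollaries 1--3 and Propositions 7--8). These are Corollary~\ref{cor:stouffer} and Theorem~\ref{thm:main} below.
\end{itemize}

Each scan statistic has an easy side.
Under the null, $T_n$ is a minimum of exact p-values.
Under the alternative, $S_n$ is bounded below by a single count.
In \citep{AY} the two remaining sides are treated separately.
For $S_n$ under the null, the supremum is located at a pair of data points by a calculus lemma, after which one conditions on the pair, restandardizes and applies Bernstein's inequality.
For $T_n$ under the alternative, a second standardized statistic is built and analyzed.
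We replace both arguments by one inequality, Lemma~\ref{lem:compare}, which transfers the easy side of each statistic to the other.
The analysis of the models is also shorter, as it needs neither monotonicity of the power in $\mu$ nor extraction of subsequences.

The models, the boundaries, the choice of intervals and the union bound for $T_n$ come from \citep{AY}.
So does the idea of bounding $P_{i,j}$ by a binomial tail, which is used there only for power.
Comparing two statistics in order to share a null bound goes back at least to \citet{DJ}, who bound a Berk--Jones statistic in terms of HC; our comparison runs the other way.
\citet{DK} obtain a region where HC is powerless by a coupling and a direct study of the statistic.
Proposition~\ref{prp:lower} uses only monotonicity.

Section~\ref{sec:oracle} treats the oracle tests and the models.
Section~\ref{sec:scan} treats the scan tests, and its first subsection, which proves the null bound, can be read at once.
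Section~\ref{sec:discussion} is a brief discussion.

\section{Oracle tests}\label{sec:oracle}

\subsection{Performance bounds}

To an interval $I$ we attach
\begin{equation}
p:=F(I),\qquad p':=F(I-\mu),\qquad m:=n\eps p',\qquad
\Lambda(I):=\frac{m^2}{np+m},
\end{equation}
with $\Lambda(I)=0$ if $m=0$.
Thus $m$ is the expected number of shifted observations in $I$.
Note that $\Lambda$ is within a factor of 2 of $\min(m,\,m^2/(np))$.

\begin{lem}\label{lem:count}
If $\Lambda(I_n)\to\infty$, then $p\to0$, and $(N(I_n)-np)/m$ tends in probability to $0$ under $H_0$ and to $1$ under $H_1$.
\end{lem}

\begin{proof}
We have $\Lambda p\le m^2/n\le n\eps^2p'$, so that $p\le p/p'\le n\eps^2/\Lambda\to0$.
The count is binomial, with mean $np$ under $H_0$ and $np+m(1-p/p')$ under $H_1$.
In both cases its variance is at most $np+m=m^2/\Lambda$.
Apply Chebyshev's inequality.
\end{proof}

For lower bounds we use Le Cam's inequality: any test between two densities $f_0$ and $f_1$, based on $n$ iid observations, satisfies
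\begin{equation}\label{lecam}
\text{power}-\text{size}\le\Big(n\int\frac{(f_1-f_0)^2}{f_1+f_0}\Big)^{1/2}.
\end{equation}
Indeed, total variation is at most the Hellinger distance, whose square is subadditive over products \citep[Sec.~2.4]{tsybakov}, and $(\sqrt{f_1}-\sqrt{f_0})^2\le(f_1-f_0)^2/(f_1+f_0)$.

\begin{prp}\label{prp:oracle}
Let $\Lambda^*:=\sup_I\Lambda(I)$.
The oracle scan test is powerful if $\Lambda^*\to\infty$, and its power is always at most $\alpha+(\Lambda^*+n\eps^2)^{1/2}$.
The same holds for the oracle threshold test, with the supremum taken over half-lines.
\end{prp}

\begin{proof}
If $\Lambda(I_n)\to\infty$, then by Lemma~\ref{lem:count} the region $\{N(I_n)\ge np+m/2\}$ has size tending to 0 and power tending to 1.
Hence the count test on $I_n$ is powerful.

Now fix $I$, whose probability under $H_1$ is $q:=p+\eps(p'-p)$.
If $q\le p$, the count test has power at most $\alpha$.
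Otherwise, apply \eqref{lecam} to the indicators of $\{X_i\in I\}$.
Since $q-p\le\eps p'\le q$ and $q-p\le\eps(1-p)$,
\[
\frac{n(q-p)^2}{p+q}+\frac{n(q-p)^2}{2-p-q}\le\Lambda(I)+n\eps^2. \qedhere
\]
\end{proof}

\begin{prp}\label{prp:lower}
Let $K\ge1$. The power is at most $\alpha+(n\eps^2K)^{1/2}$
\begin{itemize}
\item[(a)] for every test, if $F(\cdot-\mu)$ has density at most $K$ with respect to $F$;
\item[(b)] for every monotone test, if $\bar F(t-\mu)\le K\bar F(t)$ for all $t$.
\end{itemize}
\end{prp}

\begin{proof}
Let $G$ have density $\ell\le K$ with respect to $F$.
For $F$ against $(1-\eps)F+\eps G$, the integral in \eqref{lecam} is at most $\eps^2\int(\ell-1)^2\,dF\le\eps^2\int\ell^2\,dF\le\eps^2K$.
This gives (a).

For (b), let $G$ be $F$ conditioned on an upper tail of probability $1/K$.
Its density is at most $K$, and $\bar G=\min(1,K\bar F)\ge\bar F(\cdot-\mu)$.
Replacing $F(\cdot-\mu)$ by $G$ therefore makes each observation stochastically larger, which cannot decrease the power of a monotone test.
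\end{proof}

\subsection{Examples: light-tailed models}

In all the examples, $\eps\sim n^{-\beta}$ with $\beta\in(1/2,1)$ fixed, and $r\ge0$ is fixed.
Call a sequence of intervals a \emph{witness} if, for some $c>0$, we have $\Lambda(I_n)\ge n^c$ for all large $n$.
Computing the exponents of $m$ and $m^2/(np)$ shows that $(I_n)$ is a witness when
\begin{equation}\label{crit}
p'\ge n^{-h+o(1)},\quad p\le n^{-g+o(1)},
\qquad\text{with}\quad h<1-\beta,\quad g>2\beta-1+2h.
\end{equation}

In the first two classes of models, $\log\bar F(t)\sim-\varphi(t)$ as $t\to\infty$, where $\varphi$ is eventually continuous and strictly increasing.

\paragraph{Model A (extended generalized Gaussian).}
For some $a>0$ and all $u>0$, we have $\varphi(ut)/\varphi(t)\to u^a$.
The shift satisfies $\varphi(\mu_n)\sim r\log n$, and
\[
\rho(\beta):=
\begin{cases}
2\beta-1, & a\le1,\\
(2^{1/(a-1)}-1)^{a-1}(\beta-1/2), & a>1,\ \beta<1-2^{-a/(a-1)},\\
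(1-(1-\beta)^{1/a})^a, & a>1,\ \beta\ge1-2^{-a/(a-1)}.
\end{cases}
\]

\paragraph{Model B.}
For all $v\in(0,1]$, we have $(\varphi^{-1}(t)-\varphi^{-1}(vt))/\lambda(t)\to\omega(v)$, where $\lambda>0$ and $\omega$ is continuous.
The shift satisfies $\mu_n\sim r\lambda(\log n)$, and
\[
\rho(\beta):=\inf_{0<h<1-\beta}\big[\omega(h)-\omega(2\beta-1+2h)\big].
\]
This class contains the two Gumbel-type families of \citep{AY}.

\begin{prp}\label{prp:light}
In Models A and B, there is a witness made of half-lines whenever $r>\rho(\beta)$.
\end{prp}

\begin{proof}
In Model A, let $\psi(h):=((2\beta-1+2h)^{1/a}-h^{1/a})^a$.
The three expressions for $\rho(\beta)$ are the values of $\psi$ at $0$, at $(\beta-1/2)/(2^{1/(a-1)}-1)$, and at $1-\beta$, and in each case that point lies in $[0,1-\beta]$.
By continuity, $r>\psi(h)$ for some $h\in(0,1-\beta)$.
Equivalently, $g:=(r^{1/a}+h^{1/a})^a>2\beta-1+2h$.
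For $t_n:=(1+(h/r)^{1/a})\mu_n$ we have $\varphi(t_n-\mu_n)\sim h\log n$ and $\varphi(t_n)\sim g\log n$.
So $[t_n,\infty)$ satisfies \eqref{crit}.

In Model B, continuity gives $h\in(0,1-\beta)$ and $g\in(2\beta-1+2h,1)$ with $r>\omega(h)-\omega(g)$.
Let $t_n:=\varphi^{-1}(g\log n)$. For large $n$,
\[
t_n-\varphi^{-1}(h\log n)=(\omega(h)-\omega(g)+o(1))\,\lambda(\log n)\le\mu_n .
\]
Thus $t_n-\mu_n\le\varphi^{-1}(h\log n)$, and $[t_n,\infty)$ satisfies \eqref{crit}.
\end{proof}

\subsection{Examples: heavy-tailed models}

\paragraph{Model C.}
For all $v>0$, we have $\log F([t,t+v])\sim-\lambda(t)$ as $t\to\infty$, where $\lambda$ is eventually increasing and tends to infinity.
The shift satisfies $\lambda(\mu_n)\sim r\log n$, and $\rho(\beta):=2\beta-1$.

\paragraph{Model D (power law).}
Here $\bar F(t)\propto t^{-a}(\log t)^b(1+o(1/t))$ with $a>0$ and $b\in\mathbb{R}$.
This is a case of Model C with $\lambda(t)=(a+1)\log t$, so that $\mu_n=n^{r/(a+1)+o(1)}$.
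We set
\[
\rho_{\rm thr}(\beta):=(1+1/a)(2\beta-1).
\]
We call the model \emph{regular} if $F$ has a density that is within constant factors of $(e+|x|)^{-a-1}\log^b(e+|x|)$ on its support, this support being the line or a half-line.
The Student and Pareto distributions are regular.

\begin{prp}\label{prp:heavy}
In Model C there is a witness whenever $r>2\beta-1$.
In Model D there is a witness made of half-lines whenever $r>\rho_{\rm thr}(\beta)$.
\end{prp}

\begin{proof}
In Model C, fix $v$ with $F([0,v])>0$.
Then $[\mu_n,\mu_n+v]$ satisfies \eqref{crit} with $h=0$ and $g=r$.
In Model D, $[\mu_n,\infty)$ satisfies \eqref{crit} with $h=0$ and $g=ar/(a+1)$.
\end{proof}

\begin{prp}\label{prp:powerless}
In Model D, every monotone test is powerless if $r<\rho_{\rm thr}(\beta)$.
If the model is regular, every test is powerless if $r<2\beta-1$.
\end{prp}

\begin{proof}
The constant $C:=\sup_{t\ge0}\bar F(t/2)/\bar F(t)$ is finite and at least 1.
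For $t\ge2\mu$ we have $\bar F(t-\mu)\le\bar F(t/2)\le C\bar F(t)$.
For $t\le2\mu$ we have $\bar F(t-\mu)\le1\le\bar F(t)/\bar F(2\mu)$.
So Proposition~\ref{prp:lower}(b) applies with $K=C/\bar F(2\mu)=n^{ar/(a+1)+o(1)}$, and $n\eps^2K\to0$ when $r<\rho_{\rm thr}(\beta)$.

For the second claim, $e+|x|$ and $e+|x-\mu|$ are within a factor $1+\mu$ of each other, so their logarithms are within a factor $1+\log(1+\mu)$.
Hence Proposition~\ref{prp:lower}(a) applies with $K=(1+\mu)^{a+1}n^{o(1)}=n^{r+o(1)}$, and $n\eps^2K\to0$ when $r<2\beta-1$.
\end{proof}

\section{Scan tests}\label{sec:scan}

\subsection{Comparing the two statistics}

\begin{lem}\label{lem:compare}
For every sample of size $n\ge2$, every interval $I$ and every $\theta\in[0,1]$, with $p=F(I)$,
\begin{equation}\label{compare}
\log(1/T_n)\ \ge\ \theta\,(N(I)-1-np)-\theta^2np(1-p).
\end{equation}
In particular, $T_n\le e^{2-S_n}$.
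\end{lem}

\begin{proof}
Let $k:=N(I)-1$.
If $k\le0$, the right-hand side is nonpositive and there is nothing to prove.
Otherwise $k+1$ of the p-values lie in an interval of length $p$, so $U_{(i+k)}-U_{(i)}\le p$ for some $i$.
By \eqref{betabin},
\[
T_n\le P_{i,i+k}\le\P(\Bin(n,p)\ge k)\le e^{-\theta(k-np)}\big(1+\theta^2p(1-p)\big)^n .
\]
The last step is Markov's inequality for $e^{\theta(\Bin(n,p)-np)}$, together with $e^y\le1+y+y^2$ for $|y|\le1$.
Taking logarithms gives \eqref{compare}.
For $\theta=(np(1-p)+1)^{-1/2}$, the right-hand side of \eqref{compare} is at least $R(I)-2$.
\end{proof}

\begin{thm}\label{thm:null}
For all $n\ge2$ and all real $x$,
\[
\P_0(S_n\ge x)\ \le\ \P_0(T_n\le e^{2-x})\ \le\ \binom n2e^{2-x}.
\]
In particular, $\P_0(S_n\ge3\log n)\to0$ and $\P_0(T_n\le n^{-3})\to0$.
\end{thm}

\begin{proof}
The first inequality is Lemma~\ref{lem:compare}.
The second holds because $T_n$ is the minimum of $\binom n2$ uniform variables.
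\end{proof}

\subsection{Stouffer scan test}

\begin{cor}\label{cor:stouffer}
The Stouffer scan test is powerful if some sequence of intervals $(I_n)$ has $m\gg\log n$ and $m^2/(np)\gg(\log n)^2$.
If these intervals are half-lines, HC is powerful as well.
\end{cor}

\begin{proof}
The HC statistic is at most $S_n$.
So by Theorem~\ref{thm:null}, for large $n$, both critical values are at most $3\log n$.
By Lemma~\ref{lem:count}, $p\le1/2$ eventually, and under $H_1$,
\[
R(I_n)\ge(1+o_P(1))\,m/\sqrt{np+1}\gg\log n. \qedhere
\]
\end{proof}

\subsection{Tippett scan test}

Since $T_n\le e^{2-S_n}$, the Tippett scan test is also powerful under the conditions of Corollary~\ref{cor:stouffer}, and that is all we need below.
Another choice of $\theta$ saves a logarithm.

\begin{cor}\label{cor:tippett}
The Tippett scan test is powerful if some sequence of intervals has $m\gg\log n$ and $m^2/(np)\gg\log n$.
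\end{cor}

\begin{proof}
By Theorem~\ref{thm:null}, for large $n$ the test rejects whenever $T_n<n^{-3}$.
Take $\theta=4(\log n)/m$ in \eqref{compare}.
By Lemma~\ref{lem:count}, under $H_1$,
\[
\log(1/T_n)\ge(4+o_P(1))\log n-16(\log n)^2np/m^2=(4+o_P(1))\log n. \qedhere
\]
\end{proof}

\begin{rem}
The auxiliary Proposition 10 of \citep{AY} is stated with $m\gg\sqrt{\log n}$ as its first condition, and we do not prove that form.
It appears to be a slip: the argument given there requires an excess count of at least $12\log n$, which this condition does not supply.
No detection boundary is affected.
\end{rem}

\subsection{Detection boundaries}

\begin{thm}\label{thm:main}
Let $\eps\sim n^{-\beta}$ with $\beta\in(1/2,1)$.
\begin{itemize}
\item[(a)] In Models A--D, the Stouffer, Tippett and oracle scan tests are powerful if $r>\rho(\beta)$.
\item[(b)] In Model D, HC and the oracle threshold test are powerful if $r>\rho_{\rm thr}(\beta)$, and all monotone tests are powerless if $r<\rho_{\rm thr}(\beta)$.
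If the model is regular, all tests are powerless if $r<\rho(\beta)=2\beta-1$.
\item[(c)] Let $F$ be any continuous distribution and $(\mu_n)$ any sequence of shifts.
If the oracle scan test is powerful at some sparsity exponent $\beta'>\beta$, then the Stouffer and Tippett scan tests are powerful at $\beta$.
\end{itemize}
\end{thm}

\begin{proof}
A witness satisfies the hypotheses for power in Proposition~\ref{prp:oracle} and Corollaries~\ref{cor:stouffer} and~\ref{cor:tippett}.
So (a) and (b) follow from Propositions~\ref{prp:light}, \ref{prp:heavy} and~\ref{prp:powerless}.

For (c), Proposition~\ref{prp:oracle} shows that $\liminf\Lambda^*\ge(1-\alpha)^2$ at the exponent $\beta'$.
Multiplying $\eps$ by $L\ge1$ multiplies each $\Lambda(I)$ by at least $L$.
Taking $L\sim n^{\beta'-\beta}$ gives a witness at the exponent $\beta$.
\end{proof}

In particular, under a power law with $2\beta-1<r<(1+1/a)(2\beta-1)$, both scan tests are powerful and the higher criticism is powerless.

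\section{Discussion}\label{sec:discussion}

\paragraph{Monotone tests.}
The lower bound in \citep{AY} concerns a single best threshold, and does not by itself apply to a test that combines many thresholds.
Theorem~\ref{thm:main}(b) does.
It covers HC, the Berk--Jones test and Fisher's combination test alike, and shows that monotonicity alone accounts for the factor $1+1/a$.

\paragraph{Lower bounds for the scan.}
In Models A--C we have proved that $\rho$ is attained, as in \citep{AY}, and have not proved a converse.
In Models C and D a converse needs more than a condition on the tail.
For example, let $F$ have an exact Pareto tail and satisfy $F([0,\delta])=\delta^{1/4}$ for small $\delta$.
For $r>0$ and $0<h<1-\beta$, the interval $[\mu_n,\mu_n+n^{-4h}]$ has $p'=n^{-h}$ and $p=n^{-r-4h+o(1)}$.
By \eqref{crit} it is a witness as soon as $r>2\beta-1-2h$.
Theorem~\ref{thm:main}(c) shows that, wherever the oracle scan boundary lies, both scan tests are powerful in the interior of the region where the oracle is.

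\end{document}
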